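\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmI}{\mathrm{I}}
\newcommand{\rmt}{\mathrm{t}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\caly}{\mathcal{Y}}
\newcommand{\barb}{\overline{\mathcal{B}}}
\DeclareMathOperator{\Ind}{Ind}
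\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\df}{def}

\title[Uniform Projection of the Weil Character]
{A Short Proof of Pan's Formula for the Uniform Projection of the Weil Character}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Howe correspondence, unipotent character, symbol, uniform projection}
\subjclass[2010]{Primary: 20C33}

\begin{document}

\begin{abstract}
We give a short proof of Pan's formula for the uniform projection of the unipotent part
of the Weil character of a symplectic/even-orthogonal dual pair over any finite field of odd
characteristic. On a pair of Lusztig families, the relation in the formula is described
by paths on the corners of a square. This reduces the formula to one character sum over $\bbF_2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $q$ be a power of an odd prime $p$, and let $\psi$ be a nontrivial additive character of $\bbF_q$.
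Consider the dual pair $(\bfG,\bfG')=(\Sp_{2n},\rmO^\epsilon_{2n'})$, where $\epsilon=\pm$,
with groups of rational points $G,G'$.
The Weil character of $\Sp_{4nn'}(q)$ attached to $\psi$ (cf.~\cite{gerardin}) pulls back to a
character $\omega_{\bfG,\bfG'}$ of $G\times G'$, whose constituents define the \emph{Howe correspondence}.
We write $\omega_{\bfG,\bfG',1}$ for the sum, with multiplicities, of its unipotent constituents.

\subsection{}
The \emph{uniform projection} $f^\sharp$ of a class function $f$ is its orthogonal projection to the span
of the Deligne-Lusztig characters.
Srinivasan \cite{srinivasan} computed $\omega^\sharp_{\bfG,\bfG'}$ for large $q$.
Aubert, Michel and Rouquier \cite{amr} expressed the unipotent part of her formula through characters
of Weyl groups, and conjectured a decomposition of $\omega_{\bfG,\bfG',1}$ into irreducible characters.
Pan's theorem says that the conjectured decomposition has the correct uniform projection.

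\subsection{}\label{sub:symbols}
A \emph{symbol} is an ordered pair $\Lambda=\binom AB$ of finite sets $A=\{a_1>a_2>\cdots\}$ and
$B=\{b_1>b_2>\cdots\}$ of non-negative integers. Symbols are taken up to the \emph{shift} which adds $1$ to every entry
and then appends $0$ to both rows. Put
\[
{\rm rank}(\Lambda)=\sum_i a_i+\sum_i b_i-\Bigl\lfloor\tfrac14(|A|+|B|-1)^2\Bigr\rfloor,
\qquad \df(\Lambda)=|A|-|B|.
\]
Let $\cals_\bfG$ be the set of symbols of rank $n$ and defect $\equiv1\pmod 4$.
Let $\cals_{\bfG'}$ be the set of symbols of rank $n'$ and defect $\equiv0\pmod 4$ if $\epsilon=+$,
or $\equiv2\pmod4$ if $\epsilon=-$.
These sets index the irreducible unipotent characters $\rho_\Lambda$ of $G$ and $G'$
(cf.~\cite{lg} theorem 8.2). For $G'$, exchanging the rows multiplies the character by the determinant.

The bi-partition of $\Lambda$ is $\Upsilon(\Lambda)=(\lambda,\mu)$, where $\lambda_i=a_i-|A|+i$ and $\mu_i=b_i-|B|+i$.
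For partitions $\alpha,\beta$, write $\alpha\prec\beta$ if
$\beta_1\geq\alpha_1\geq\beta_2\geq\alpha_2\geq\cdots$.
This says that $\beta$ arises from $\alpha$ by adding at most one box to each column, and is written
$\alpha^{\rm T}\preccurlyeq\beta^{\rm T}$ in \cite{pan-uniform}.
With $\Upsilon(\Lambda')=(\lambda',\mu')$, define
\begin{align*}
\barb^+&=\{\,(\Lambda,\Lambda')\mid \mu\prec\lambda',\ \mu'\prec\lambda,\ \df(\Lambda)+\df(\Lambda')=1\,\},\\
\barb^-&=\{\,(\Lambda,\Lambda')\mid \lambda'\prec\mu,\ \lambda\prec\mu',\ \df(\Lambda)+\df(\Lambda')=-1\,\},
\end{align*}
and $\calb_{\bfG,\bfG'}=\barb^\epsilon\cap(\cals_\bfG\times\cals_{\bfG'})$.

\subsection{}
Our aim is a short proof of the main theorem of \cite{pan-uniform}.

\begin{thm*}[Pan]
For every odd $q$ and every dual pair $(\bfG,\bfG')=(\Sp_{2n},\rmO^\epsilon_{2n'})$,
\[
\omega^\sharp_{\bfG,\bfG',1}=\sum_{(\Lambda,\Lambda')\in\calb_{\bfG,\bfG'}}\rho_\Lambda^\sharp\otimes\rho_{\Lambda'}^\sharp .
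\]
\end{thm*}

Pan first treats the families containing cuspidal characters, and reaches all other families by a sequence of
reductions (\cite{pan-uniform} sections 4--8). He deduces the conjecture of \cite{amr} in \cite{pan-unipotent}.
Ma, Qiu and Zou \cite{mqz} prove the conjecture independently, by constructing a bimodule for generic Hecke algebras.
This gives a second route to the theorem. See \cite{aubert} for a survey.

Here we merge the entries of $\Lambda$ and $\Lambda'$ into one list.
On a pair of families, $\barb^+$ then turns out to be either empty or an $\bbF_2$-vector space
spanned by disjoint pairs of entries (Proposition~\ref{prop:pairs}), and its Fourier transform can be written down at once.
All families and both signs are treated together, without induction.
Two consequences of Proposition~\ref{prop:pairs} are due to Pan (\cite{pan-uniform} sections 5--6):
a non-empty relation contains the pair of special symbols, and its fibres are governed by consecutive pairs of entries.
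Pairings of entries go back to Lusztig \cite{lg-symplectic}.

Like Pan, we start from Lusztig's multiplicity formula (Proposition~\ref{prop:lusztig}) and from Srinivasan's formula
for large $q$ (Proposition~\ref{prop:srinivasan}).
To pass to all $q$, Pan uses the polynomiality of Green functions.
We use instead a congruence between $\bbF_q$ and an extension of prime degree, which needs no character sheaves.
This kind of congruence is not new. For Green functions it was formulated by Hartley and Turull \cite{ht} and proved
by Geck \cite{geck}, and Cotner \cite{cotner} applies base change of prime degree to the Mackey formula.
We prove the case we need by restriction of scalars, a device used by Digne \cite{digne} for Shintani descent.
We borrow much of the notation of \cite{pan-uniform}, but use no result of \cite{pan-uniform}, \cite{pan-unipotent} or \cite{mqz}.

\subsection{}
Section~\ref{sec:symbols} fixes the notation for families of symbols.
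Section~\ref{sec:characters} states the results we quote, removes the restriction on $q$, and reduces the theorem
to an identity for one pair of families (Theorem~\ref{thm:family}).
Section~\ref{sec:paths} determines $\barb^+$ on such a pair, and Section~\ref{sec:sum} proves the identity.

If $nn'=0$, then $\omega_{\bfG,\bfG'}$ is trivial and $\calb_{\bfG,\bfG'}$ consists of one pair, whose character is
trivial on $\Sp_{2n}(q)\times\SO^\epsilon_{2n'}(q)$. The theorem is then clear, so we assume $n,n'\geq1$.
We write $[P]=1$ if a statement $P$ holds, and $[P]=0$ otherwise.

\section{Symbols and Families}\label{sec:symbols}

\subsection{Special symbols}
From now on, unprimed symbols have rank $n$ and odd defect, and primed symbols have rank $n'$ and even defect.
There are finitely many of them. So we can fix a large integer $m$ and represent
\emph{every unprimed symbol with $2m+1$ entries and every primed symbol with $2m$ entries}.

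A \emph{family} consists of all symbols with a given multiset of entries.
Its \emph{special symbol} $Z$ is obtained by placing the entries, in decreasing order, alternately in the first and
the second row. A value occurring twice is a \emph{double}, and a value occurring once is a \emph{single}.
Let $Z_\rmI$ be the set of singles.
The members of the family are the symbols $\Lambda_M$, $M\subset Z_\rmI$, where $\Lambda_M$ is $Z$ with
each element of $M$ moved to the other row.
Write $\Lambda^\rmt$ for $\Lambda$ with its rows exchanged, and $+$ for the symmetric difference of sets. Then
\begin{equation}\label{eq:defect}
(\Lambda_M)^\rmt=\Lambda_{M+Z_\rmI},\qquad \df(\Lambda_M)\equiv\df(Z)+2|M|\pmod4 .
\end{equation}
The same applies to the members $\Lambda'_{M'}$ of a primed family with special symbol $Z'$.
We have $\df(Z)=1$ and $\df(Z')=0$, and we write $|Z_\rmI|=2\delta+1$ and $|Z'_\rmI|=2\delta'$.

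\subsection{Relations on a pair of families}
Let $\cald$ be the set of $(\Sigma,\Sigma')\in\barb^+$ with $\df(\Sigma)=1$ and $\df(\Sigma')=0$.
The restrictions of $\barb^\epsilon$, $\calb_{\bfG,\bfG'}$ and $\cald$ to the product of the families of $Z$ and $Z'$ are
denoted by $\barb^\epsilon_{Z,Z'}$, $\calb^\epsilon_{Z,Z'}$ and $\cald_{Z,Z'}$.
By definition,
\begin{equation}\label{eq:transpose}
(\Lambda,\Lambda')\in\barb^-\iff(\Lambda^\rmt,\Lambda'^\rmt)\in\barb^+ .
\end{equation}
As in \cite{pan-uniform} subsection 2.4, we restate the definition of $\barb^+$ in terms of entries.

\begin{lemma}\label{lem:interlace}
A pair $\Lambda=\binom AB$, $\Lambda'=\binom CD$ lies in $\barb^+$ if and only if $|A|=|D|+1$, $|B|=|C|$, and
\[
a_1>d_1\geq a_2>d_2\geq\cdots,\qquad c_1\geq b_1>c_2\geq b_2>\cdots .
\]
\end{lemma}
\begin{proof}
Since $|A|+|B|=|C|+|D|+1$, the condition on defects is equivalent to $|A|=|D|+1$ and $|B|=|C|$.
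Given this, $\lambda_i\geq\mu'_i\geq\lambda_{i+1}$ reads $a_i>d_i\geq a_{i+1}$, and
$\lambda'_i\geq\mu_i\geq\lambda'_{i+1}$ reads $c_i\geq b_i>c_{i+1}$.
\end{proof}

\section{Unipotent Characters and the Weil Character}\label{sec:characters}
This section contains all the representation theory that we need.
The letters $\Sigma$ and $\Sigma'$ always denote symbols of defect $1$ and $0$ respectively.

\subsection{Weyl groups and Deligne-Lusztig characters}
Let $W_k$ be the group of signed permutations of $k$ letters, let $\varepsilon_0\colon W_k\to\{\pm1\}$ record the parity of
the number of sign changes, and put $W_k^\epsilon=\varepsilon_0^{-1}(\epsilon)$.
The irreducible characters $\chi_{(\alpha,\beta)}$ of $W_k$ are indexed by the bi-partitions of $k$, with
$\chi_{((k),\emptyset)}$ trivial and $\varepsilon_0\chi_{(\alpha,\beta)}=\chi_{(\beta,\alpha)}$.
We put $\chi_\Sigma=\chi_{\Upsilon(\Sigma)}$ and $\chi_{\Sigma'}=\chi_{\Upsilon(\Sigma')}$.
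These run once through $\Irr(W_n)$ and $\Irr(W_{n'})$.

Let $F$ be the Frobenius map. An $F$-stable maximal torus $\bfT$ of $\bfG$ or $\bfG'$ has a \emph{type} $w$
in $W_n$ or $W^\epsilon_{n'}$, defined up to conjugacy. It is the signed permutation by which $F$ permutes the weight
lines of $\bfT$ in the natural module. Put $R_w=R_{\bfT,1}$, where the Deligne-Lusztig characters of $G'$ are by definition
induced from $\SO^\epsilon_{2n'}(q)$. For class functions $\chi$ on $W_n$ and $\chi'$ on $W_{n'}$, put
\[
R_\chi=\frac1{|W_n|}\sum_{w\in W_n}\chi(w)R_w,\qquad
R_{\chi'}=\frac1{|W^\epsilon_{n'}|}\sum_{w'\in W^\epsilon_{n'}}\chi'(w')R_{w'},
\]
and write $R_\Sigma=R_{\chi_\Sigma}$, $R_{\Sigma'}=R_{\chi_{\Sigma'}}$.
By \cite{dl} theorem 6.8, together with Mackey's formula in the case of $G'$, the product $\langle R_w,R_{w_1}\rangle$ is
the number of signed permutations conjugating $w$ to $w_1$. Hence
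\begin{alignat}{2}
\langle R_\Sigma,R_w\rangle&=\chi_\Sigma(w),&\qquad
\langle R_{\Sigma'},R_{w'}\rangle&=2\chi_{\Sigma'}(w'),\label{eq:orth1}\\
\langle R_{\Sigma_1},R_\Sigma\rangle&=[\Sigma_1=\Sigma],&\qquad
\langle R_{\Sigma_1'},R_{\Sigma'}\rangle&=2[\Sigma'_1=\Sigma']+2\epsilon[\Sigma'_1=\Sigma'^\rmt].\label{eq:orth2}
\end{alignat}

Let $\calu$ be the span of the $R_w\otimes R_{w'}$, which is also the span of the $R_\Sigma\otimes R_{\Sigma'}$.
For $\theta\neq1$, the character $R_{\bfT,\theta}$ has no unipotent constituent (\cite{dl} corollary 6.3).
So, on linear combinations of unipotent characters of $G\times G'$, the uniform projection is the orthogonal projection to $\calu$.

\subsection{Unipotent characters}
We use Lusztig's multiplicity formula in the following form.

\begin{proposition}[Lusztig]\label{prop:lusztig}
Let $\Lambda\in\cals_\bfG$ and $\Lambda'\in\cals_{\bfG'}$.
Each of $\langle\rho_\Lambda,R_\Sigma\rangle$ and $\langle\rho_{\Lambda'},R_{\Sigma'}\rangle$ vanishes unless its two symbols
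lie in the same family. If $\Lambda=\Lambda_M$, $\Sigma=\Lambda_K$ lie in the family of $Z$, and
$\Lambda'=\Lambda'_{M'}$, $\Sigma'=\Lambda'_{K'}$ lie in the family of $Z'$, then
\[
\langle\rho_\Lambda,R_\Sigma\rangle=2^{-\delta}(-1)^{|M\cap K|},\qquad
\langle\rho_{\Lambda'},R_{\Sigma'}\rangle=2^{1-\delta'}(-1)^{|M'\cap K'|}.
\]
\end{proposition}

See \cite{lg-symplectic} theorem 5.8, \cite{lg-orthogonal} theorem 3.15 and, for arbitrary $q$, \cite{lg-book} theorem 4.23.
The formula for $G'$ follows from the one for $\SO^\epsilon_{2n'}(q)$ by Frobenius reciprocity.
It includes the case $\delta'=0$, $\epsilon=+$. There $\rho_{Z'}$ restricts to a sum of two irreducible characters, and
$R_{Z'}$ is induced from this sum, so that $R_{Z'}=2\rho_{Z'}$.

\subsection{The Weil character}
The next statement is the unipotent part of the main theorem of \cite{srinivasan}, as given in \cite{amr} proposition 4.1.
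The factor $\frac12$ appears because we average over $W^\epsilon_{n'}$ rather than $W_{n'}$.

\begin{proposition}[Srinivasan, Aubert-Michel-Rouquier]\label{prop:srinivasan}
If $q$ is large enough in terms of $n$ and $n'$, then
\[
\omega^\sharp_{\bfG,\bfG',1}=\frac12\sum_{k=0}^{\min(n,n')}\sum_{\chi\in\Irr(W_k)}
R_{I_n(\chi)}\otimes R_{I_{n'}(\varepsilon_0\chi)},
\]
where $I_l(\chi)=\Ind_{W_k\times W_{l-k}}^{W_l}(\chi\otimes1)$.
\end{proposition}

For $\chi=\chi_{(\alpha,\beta)}$, Pieri's rule (cf.~\cite{gp} section 6.1) gives
$I_n(\chi)=\sum_{\alpha\prec\lambda}\chi_{(\lambda,\beta)}$ and
$I_{n'}(\varepsilon_0\chi)=\sum_{\beta\prec\lambda'}\chi_{(\lambda',\alpha)}$,
where the sums run over bi-partitions of $n$ and $n'$.
On putting $\mu=\beta$ and $\mu'=\alpha$, the formula becomes (cf.~\cite{amr} th\'eor\`eme 4.4)
\begin{equation}\label{eq:weil}
\omega^\sharp_{\bfG,\bfG',1}=\frac12\sum_{(\Sigma,\Sigma')\in\cald}R_\Sigma\otimes R_{\Sigma'} .
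\end{equation}

We now extend (\ref{eq:weil}) to all odd $q$.
Put $\bfH=\Sp_{2n}\times\SO^\epsilon_{2n'}$ and $H=\bfH^F$. Let $\omega$ be the Weil character of $H$, and let
$R=R_{\bfT,1}$ for a maximal torus $\bfT\subset\bfH$ of type $(w,w')$. Take a prime number
\begin{equation}\label{eq:nu}
\nu\equiv1\pmod{|H|\,|W_n|\,|W_{n'}|}.
\end{equation}
In particular $\nu\neq2,p$.
Let $H_\nu,\omega_\nu,R_\nu$ be the corresponding objects over $\bbF_{q^\nu}$, formed with the same torus $\bfT$ and the
additive character $\psi\circ{\rm Tr}$.
Congruences below are taken modulo $\nu$ in the ring of algebraic integers.
We use the fact that $\phi(x)^\nu\equiv\phi(x^\nu)$ for any virtual character $\phi$ of a finite group.

\begin{lemma}\label{lem:congruence}
The functions $\omega_\nu$ and $R_\nu$ are $F$-invariant. For $g\in H$ we have
$\omega_\nu(g)\equiv\omega(g)$ and $R_\nu(g)\equiv R(g)$.
\end{lemma}
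\begin{proof}
(1) Let $V$ be the symplectic space of dimension $4nn'$. By \cite{thomas} theorem 1A and remark 1.3,
\[
\omega(g)=q^{2nn'-e}\,\gamma^{e}\,\xi(\Delta_g).
\]
Here $e$ is the rank of $g-1$ on $V$, $\gamma=\sum_{x\in\bbF_q}\psi(x^2/2)$, $\xi$ is the quadratic character of $\bbF_q^\times$,
and $\Delta_g$ is the discriminant of the form $\langle(g-1)x,y\rangle$ on $V/\ker(g-1)$.
Over $\bbF_{q^\nu}$, the character $\xi$ is replaced by $\xi\circ{\rm Norm}$, and $\gamma$ by $\gamma^\nu$
(Hasse-Davenport). So $\omega_\nu$ is $F$-invariant, and for $g\in H$ we get
$\omega_\nu(g)=\omega(g)^\nu\equiv\omega(g^\nu)=\omega(g)$.

(2) Write $\call(x,\calx)$ for the Lefschetz number of an automorphism $x$ of finite order on the compactly supported cohomology
of a quasi-projective variety $\calx$. We use two facts from \cite{dl}.
\begin{itemize}
\item $\call(x,\calx)$ is an integer. It equals $\call(u,\calx^s)$, where $u$ and $s$ are the $p$-part and the $p'$-part
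of $x$ (theorem 3.2 and proposition 3.3).
\item In any connected reductive group, and for any Borel subgroup $\bfB\supset\bfT$, we have
$R_{\bfT,1}(g)=\call(g,\calx)$, where $\calx$ is the variety of Borel subgroups $b$ such that $(b,Fb)$ is conjugate to
$(\bfB,F\bfB)$ (section 1 and corollary 4.3).
\end{itemize}
Fix such $\bfB$ and $\calx$ for $\bfH$.
Let $\sigma(h_1,\dots,h_\nu)=(h_\nu,h_1,\dots,h_{\nu-1})$, and give the direct power $\bfH^\nu$ the Frobenius map $\sigma F$.
The map $h\mapsto(h,Fh,\dots,F^{\nu-1}h)$ identifies $H_\nu$ with its group of rational points.
We apply the second fact to the torus $\bfT^\nu$ and two Borel subgroups.
For $\bfB\times F\bfB\times\cdots\times F^{\nu-1}\bfB$, the variety consists of the tuples $(b,Fb,\dots,F^{\nu-1}b)$
with $(b,F^\nu b)$ conjugate to $(\bfB,F^\nu\bfB)$, so the character is $R_\nu$.
For $\bfB\times\cdots\times\bfB$, the variety is
\[
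\caly=\{\,(b_i)_{i\in\mathbb Z/\nu}\mid(b_i,Fb_{i-1})\text{ is conjugate to }(\bfB,F\bfB)\text{ for all }i\,\}.
\]
Hence $R_\nu(h)=\call(h,\caly)$.
Now $\sigma$ acts on $\caly$ and induces $F^{-1}$ on $H_\nu$, so $R_\nu$ is $F$-invariant. Moreover $\caly^\sigma=\calx$.

Let $g=su$ be the Jordan decomposition of $g\in H$. Both $s$ and $u$ commute with $\sigma$, and the orders of $s$ and $\sigma$
are coprime, so $\caly^{s\sigma}=\calx^s$. The first fact gives $\call(g\sigma,\caly)=\call(u,\calx^s)=R(g)$.
Since $R(g)$ is an integer and $(g\sigma)^\nu=g$,
\[
R(g)\equiv R(g)^\nu=\call(g\sigma,\caly)^\nu\equiv\call(g,\caly)=R_\nu(g).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:allq}
Formula \textup{(\ref{eq:weil})} holds for every odd $q$.
\end{proposition}
\begin{proof}
Both sides of (\ref{eq:weil}) lie in $\calu$. By (\ref{eq:orth1}) and Frobenius reciprocity, the formula therefore says that for every
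type $(w,w')$ the integer $\langle\omega,R\rangle_H$ equals
\[
c=\sum_{(\Sigma,\Sigma')\in\cald}\chi_\Sigma(w)\chi_{\Sigma'}(w').
\]
Over $\bbF_{q^\nu}$ the sign $\epsilon$ is unchanged, and $\bfT$ has type $(w^\nu,w'^\nu)=(w,w')$.
So $\langle\omega_\nu,R_\nu\rangle_{H_\nu}=c$ for large $\nu$, by Proposition~\ref{prop:srinivasan}.
Every orbit of $F$ on $H_\nu\smallsetminus H$ has $\nu$ elements, so Lemma~\ref{lem:congruence} gives
\[
c\,|H|\equiv c\,|H_\nu|=\sum_{h\in H_\nu}\omega_\nu(h)R_\nu(h)\equiv\sum_{g\in H}\omega(g)R(g)=\langle\omega,R\rangle_H\,|H| .
\]
The two ends are integers independent of $\nu$, and infinitely many primes satisfy (\ref{eq:nu}). Hence they are equal.
\end{proof}

\subsection{The main identity}
By Proposition~\ref{prop:allq}, the theorem of the introduction follows by summing the next identity over all $Z,Z'$.
This is also the form in which Pan states his result in \cite{pan-uniform} subsection 3.6.

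\begin{theorem}\label{thm:family}
For all special symbols $Z,Z'$ and both signs $\epsilon$,
\[
\frac12\sum_{(\Sigma,\Sigma')\in\cald_{Z,Z'}}R_\Sigma\otimes R_{\Sigma'}
=\sum_{(\Lambda,\Lambda')\in\calb^\epsilon_{Z,Z'}}\rho_\Lambda^\sharp\otimes\rho^\sharp_{\Lambda'} .
\]
\end{theorem}

We prove it in the remaining two sections, where $Z$ and $Z'$ are fixed.

\section{The Relation $\barb^+_{Z,Z'}$}\label{sec:paths}
The goal of this section is Proposition~\ref{prop:pairs}, which describes the relation completely.

List the entries of $Z$ and $Z'$ together in decreasing order as $x_1,x_2,\dots,x_{4m+1}$.
\emph{Among equal values, entries of $Z'$ come before entries of $Z$.}
The two copies of a double are then adjacent. Deleting all doubles leaves a list
\[
s_0,s_1,\dots,s_{2r},\qquad r=\delta+\delta',
\]
of the disjoint union $S=Z_\rmI\sqcup Z'_\rmI$.
We identify the pair of symbols $(\Lambda_M,\Lambda'_{M'})$ with the subset $M\sqcup M'$ of $S$.
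The subsets of $S$ form an $\bbF_2$-vector space under $+$.

\begin{proposition}\label{prop:pairs}
If $\barb^+_{Z,Z'}$ is not empty, then it is the subspace $L$ spanned by
$\{s_1,s_2\},\{s_3,s_4\},\dots,\{s_{2r-1},s_{2r}\}$.
\end{proposition}
\begin{proof}
Let $h_j$ be the number of entries of $Z$ minus the number of entries of $Z'$ among $x_1,\dots,x_j$.
By a \emph{path} we mean a sequence of corners $P_j=(u_j,v_j)\in\{0,1\}^2$ of the unit square, $0\leq j\leq4m+1$,
such that $P_0=(0,0)$, consecutive corners are adjacent, and $u_j-v_j=h_j$ for all $j$.
The $j$-th step goes right or down if $x_j$ belongs to $Z$, and up or left if $x_j$ belongs to $Z'$.
Distribute the entries among the rows of $\Lambda=\binom AB$ and $\Lambda'=\binom CD$ by the rule
\[
\begin{array}{c|cccc}
j\text{-th step}&\text{right}&\text{down}&\text{up}&\text{left}\\\hline
\text{row of }x_j&A&B&C&D
\end{array}
\]
Consecutive steps never have the same direction, so the two copies of a double go to different rows.
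Thus a path produces a pair of symbols in the families of $Z$ and $Z'$.

(1) \emph{The pairs produced by paths are exactly the elements of $\barb^+_{Z,Z'}$.}
Any pair in the two families gives a sequence of steps by the same rule, the rows of a double being taken in either order.
Starting from $(0,0)$, these steps stay in the square if and only if the rows $A,D$ alternate along the list, beginning with $A$,
and the rows $C,B$ alternate, beginning with $C$.
In that case they end at $(1,0)$, because $h_{4m+1}=1$, and so $|A|=|D|+1$ and $|B|=|C|$.
By our convention on equal values, these are precisely the conditions of Lemma~\ref{lem:interlace}.

(2) \emph{These pairs form a coset of $L$.}
By hypothesis a path exists. For odd $j$, the corner $P_j$ is $(1,0)$ or $(0,1)$, and is therefore determined by $h_j$.
For even $j$, it is $(0,0)$ or $(1,1)$, and $h_j=0$.
Each of the last two corners is adjacent to each of the first two.
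Hence we obtain all paths by choosing $P_2,P_4,\dots,P_{4m}$ freely in $\{(0,0),(1,1)\}$.
Changing $P_{2i}$ exchanges horizontal and vertical in steps $2i$ and $2i+1$.
That is, it moves each of $x_{2i},x_{2i+1}$ to the other row of its symbol.

Since $h_{2i-2}=h_{2i}=0$, one of $x_{2i-1},x_{2i}$ is the $i$-th entry of $Z$ in the list, and the other is the $i$-th entry of $Z'$.
So every double occupies one of the couples $(x_{2i},x_{2i+1})$, and moving such a couple changes neither symbol.
It follows that $x_1=s_0$, and that the remaining couples are $(s_1,s_2),\dots,(s_{2r-1},s_{2r})$. This proves (2).

(3) \emph{The coset contains $\emptyset$.}
Choose $P_{2i}=(1,1)$ for odd $i$ and $P_{2i}=(0,0)$ for even $i$.
Then the $i$-th entries of $Z$ and $Z'$ go to the first rows $A,C$ for odd $i$, and to the second rows $B,D$ for even $i$.
The last entry $x_{4m+1}$ goes to $A$. So this path produces $(Z,Z')$.
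\end{proof}

\begin{example}
Take $Z=\binom{9,6,2,0}{7,4,0}$ and $Z'=\binom{8,6,2}{6,3,0}$. Marking the entries of $Z'$ by primes, the list of singles is
\[
9\ \mid\ 8',7\ \mid\ 6,4\ \mid\ 3',2'\ \mid\ 2,0'.
\]
The relation $\barb^+_{Z,Z'}$ consists of the $16$ unions of the four pairs shown.
Those in $\calb^+_{Z,Z'}$ are the $8$ unions containing both or neither of $\{8',7\}$ and $\{2,0'\}$.
Up to a shift of $Z$, this is the table in \cite{pan-uniform} subsection 7.2.
\end{example}

\section{The Relation $\calb^\epsilon_{Z,Z'}$}\label{sec:sum}
It remains to evaluate a character sum over $L$ and to deduce Theorem~\ref{thm:family}.

\begin{lemma}\label{lem:sum}
If $Y\subset S$ has even cardinality, then for both signs $\epsilon$,
\[
2^{-r}\sum_{X\in\barb^\epsilon_{Z,Z'}}(-1)^{|X\cap Y|}=\bigl[Y\in\barb^+_{Z,Z'}\bigr].
\]
\end{lemma}
\begin{proof}
By (\ref{eq:defect}) and (\ref{eq:transpose}), the elements of $\barb^-_{Z,Z'}$ are the complements in $S$ of the elements
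of $\barb^+_{Z,Z'}$. As $|Y|$ is even, the sum does not depend on $\epsilon$.
If $\barb^+_{Z,Z'}$ is empty, both sides vanish. Otherwise, by Proposition~\ref{prop:pairs}, the left side is
\[
\prod_{k=1}^r\frac{1+(-1)^{|Y\cap\{s_{2k-1},s_{2k}\}|}}2 .
\]
This is $1$ if $Y$ contains both or neither of the elements of each pair, and $0$ otherwise.
A set of even cardinality with this property cannot contain $s_0$, so the property means that $Y\in L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Both sides lie in $\calu$, so it suffices to compare their inner products with each $R_\Sigma\otimes R_{\Sigma'}$.
By (\ref{eq:orth2}) and Proposition~\ref{prop:lusztig}, both products vanish unless $\Sigma,\Sigma'$ lie in the families of $Z,Z'$.
In that case let $Y\subset S$ correspond to $(\Sigma,\Sigma')$.
By (\ref{eq:defect}), the set $Y+Z'_\rmI$ corresponds to $(\Sigma,\Sigma'^\rmt)$, and both sets have even cardinality.
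By (\ref{eq:orth2}), the left side gives
\begin{equation}\label{eq:left}
\bigl[Y\in\barb^+_{Z,Z'}\bigr]+\epsilon\bigl[Y+Z'_\rmI\in\barb^+_{Z,Z'}\bigr].
\end{equation}

Let $X\in\barb^\epsilon_{Z,Z'}$ correspond to $(\Lambda,\Lambda')$.
The condition on defects in $\barb^\epsilon$ shows that $\Lambda\in\cals_\bfG$ if and only if $\Lambda'\in\cals_{\bfG'}$.
By (\ref{eq:defect}), this happens exactly when $(-1)^{|X\cap Z'_\rmI|}=\epsilon$.
So, by Proposition~\ref{prop:lusztig}, the right side gives
\begin{multline*}
\sum_{X\in\barb^\epsilon_{Z,Z'}}\frac{1+\epsilon(-1)^{|X\cap Z'_\rmI|}}2\cdot2^{1-r}(-1)^{|X\cap Y|}\\
=2^{-r}\sum_{X\in\barb^\epsilon_{Z,Z'}}\Bigl((-1)^{|X\cap Y|}+\epsilon(-1)^{|X\cap(Y+Z'_\rmI)|}\Bigr).
\end{multline*}
By Lemma~\ref{lem:sum}, this equals (\ref{eq:left}).
\end{proof}

\end{document}
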